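\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath}

\def\ch#1{{\rm\bf H}_{\mathbb C}^{#1}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\herm#1{\langle #1\rangle}
\def\hherm#1{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\re}{Re}

\newenvironment{proof}{\noindent{\sc Proof}:}{\hfill\rule{1mm}{3mm}\par\vspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{A short proof of the moduli theorem for quadruples of boundary points of complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cunha and Gusevskii described the space of ordered
quadruples of distinct points of $\partial\ch{n}$, modulo ${\rm
PU}(n,1)$, by two cross-ratios and one Cartan invariant. We give a
short, self-contained proof of their theorem. Once three of the
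points are fixed, the cross-ratios are affine functions of the
fourth, and the theorem reduces to solving one linear equation on a
Euclidean sphere. The proof uses neither Gram determinants nor Witt's
theorem, and degenerate quadruples need no separate treatment.
\end{abstract}

\quad {\sl MSC:} 51M10; 32M15; 22E40

\quad {\sl Keywords:} Complex hyperbolic space; Cross-ratio; Cartan's
invariant; Moduli space.

\section*{Introduction}

Triples of distinct points in the boundary $\partial\ch{n}$ of
complex hyperbolic space are classified, up to the holomorphic
isometry group ${\rm PU}(n,1)$, by Cartan's angular invariant
\cite{C}. For four points one also needs the complex cross-ratio of
Kor\'anyi and Reimann \cite{KR}. In terms of null lifts
$P_j\in\C^{n,1}$ of the points $p_j$, these invariants are
$$
\mathbb A(p_1,p_2,p_3)=\arg\bigl(-\herm{P_1,P_2}\herm{P_2,P_3}\herm{P_3,P_1}\bigr),
$$
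$$
X(p_1,p_2,p_3,p_4)=\frac{\herm{P_3,P_1}\herm{P_4,P_2}}{\herm{P_4,P_1}\herm{P_3,P_2}},
$$
see Goldman \cite{Go}. We take $\arg$ in $(-\pi,\pi]$. Both
expressions are unchanged when the lifts are rescaled or are moved by
an element of ${\rm U}(n,1)$.

\vspace{2mm}

A {\sl quadruple} will always mean an ordered quadruple of distinct
points of $\partial\ch{n}$. Let $\mathcal M(n)$ be the space of
${\rm PU}(n,1)$-congruence classes $[p]$ of quadruples, with the
quotient topology. Falbel \cite{F} and Parker and Platis \cite{PP}
studied $\mathcal M(2)$ by means of three cross-ratios. Cunha and
Gusevskii \cite{CG1} observed that these do not separate all the
classes of quadruples lying on a chain. They used instead the map
$$
\tau[p]=(X_1,X_2,A)=\bigl(X(p_1,p_2,p_3,p_4),\ X(p_1,p_3,p_2,p_4),\
\mathbb A(p_1,p_2,p_3)\bigr).
$$
To state their results, put $\C_*=\C\setminus\{0\}$,
$D=\C_*^2\times[-\pi/2,\pi/2]$, and
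$$
F=|X_1|^2+|X_2|^2+1-2\re(X_1+X_2)-2\re(X_1\overline X_2e^{-2iA}).
$$

\noindent{\bf Theorem A} \ {\sl The map $\tau$ is a homeomorphism of
$\mathcal M(2)$ onto
$$
\mathbb M(2)=\{(X_1,X_2,A)\in D:\ F=0,\ \ \re(X_1e^{-iA})\geq0\}.
$$}

\noindent{\bf Theorem B} \ {\sl For $n\geq3$, the map $\tau$ is a
homeomorphism of $\mathcal M(n)$ onto
$$
\mathbb M(n)=\{(X_1,X_2,A)\in D:\ F\leq0,\ \ \re(X_1e^{-iA})\geq0\}.
$$
Moreover, $F$ vanishes at $\tau[p]$ exactly when $p$ is contained in
the boundary of a complex hyperbolic $2$-space.}

\vspace{2mm}

These are Theorems B and C of \cite{CG1}. The proof given there
passes through a normalized $4\times4$ Gram matrix. Witt's theorem
shows that this matrix determines the quadruple, Sylvester's
criterion gives the signs of its minors, a system of equations is
solved to realize a given matrix, and the minors are then rewritten
in terms of $X_1,X_2,A$. Gram matrices are also the basis of the
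later extensions to $m$ points by Cunha and Gusevskii \cite{CG2}, and
to quaternionic hyperbolic space by Cao \cite{Cao} and by Gou and
Jiang \cite{GJ}. For $m$ points, the realization problem is reduced
to the rank and positive semi-definiteness of a smaller associated
matrix.

\vspace{2mm}

The purpose of this note is to prove both theorems directly. We let
the first three points depend on $A$ alone and regard the fourth as
the only unknown. Prescribing $X_1$ and $X_2$ then leaves a vector
$w\in\C^{n-1}$ subject to
$$
|w|^2=\rho,\qquad rw_1=c,
$$
where $r,\rho,c$ are explicit functions of $X_1,X_2,A$ that satisfy
$F=|c|^2-r^2\rho$. Everything is read off from this system. Its
solvability gives the image of $\tau$. Any two solutions differ by a
rotation, so $\tau$ is injective. The solutions stay bounded as the
invariants converge, so $\tau^{-1}$ is continuous, a point stated
without proof in \cite{CG1}. No determinant is computed, no
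characterization of Gram matrices is needed, and Cartan's
classification of triples is not assumed.

\vspace{2mm}

Several ingredients come from earlier work. Standard positions for
quadruples are used in \cite{F}, \cite{PP}, see also Will \cite{W},
and the idea of recovering the fourth point from its Hermitian
products with the other three occurs in \cite{PP}. Platis and Sun
\cite{PS} describe generic quadruples in $\partial\ch{2}$ by a Cartan
invariant and the position of one point. Our scaling of the lifts is
of the kind used in \cite{CG2}, \cite{GJ}. The closest arguments are
those of Propositions 3.1 and 3.11 in \cite{CG1}, where the Gram
determinant is identified with the defect in a Cauchy--Schwarz
inequality, and of Platis \cite[Section 3.2]{P}, who derives the
necessary inequality and its equality case from Cauchy--Schwarz in
terms of three cross-ratios. Our identity $F=|c|^2-r^2\rho$ is a form
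of that observation. What we add is the reduction of the whole
theorem, degenerate quadruples and topology included, to the single
system above.

\vspace{2mm}

Section 1 fixes the notation. In Section 2 we derive the system. In
Section 3.1 we solve it and prove Theorems A and B, and Section 3.2
records some consequences.

\section{Complex hyperbolic space and its null vectors}

Let $n\geq2$. We write vectors of $\C^{n,1}$ as $Z=(x,z,y)$, where
$x,y\in\C$ and $z\in\C^{n-1}$, and use the Hermitian form of
signature $(n,1)$
\begin{equation}\label{form}
\herm{Z,Z'}=x\overline{y'}+\hherm{z,z'}+y\overline{x'}.
\end{equation}
Here $\hherm{\,,\,}$ is the standard Hermitian product on $\C^{n-1}$.
The negative lines form $\ch{n}$ and the null lines form
$\partial\ch{n}$. A {\sl complex hyperbolic $k$-space} in $\ch{n}$
consists of the negative lines in a subspace of signature $(k,1)$.
For $k=1$ its boundary is called a {\sl chain}.

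\vspace{2mm}

Let $P,Q$ be linearly independent null vectors. Then
$\herm{P,Q}\neq0$: otherwise the form would vanish on their span,
whereas every $2$-dimensional subspace meets a positive definite
hyperplane non-trivially. So the span has signature $(1,1)$, and its
orthogonal complement is positive definite. In particular, every
$3$-dimensional subspace containing $P$ and $Q$ has signature
$(2,1)$. Hence a quadruple lies in the boundary of a complex
hyperbolic $2$-space exactly when its lifts are linearly dependent.

\section{The invariants and the fourth point}

\subsection{Completing the square}

For $\xi=(X_1,X_2,A)\in D$ we put
$$
r=\sqrt{2\cos A},\qquad \rho=2\re(X_1e^{-iA}),\qquad
c=X_1e^{-iA}+(1-X_2)e^{iA}.
$$
These are continuous functions on $D$.

\begin{prop}\label{square}
$F=|c|^2-r^2\rho$.
\end{prop}
\begin{proof}
Using $r^2=e^{iA}+e^{-iA}$, we have
\begin{align*}
|c|^2&=|X_1|^2+|1-X_2|^2+2\re\bigl(X_1(1-\overline X_2)e^{-2iA}\bigr),\\
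r^2\rho&=2\re X_1+2\re(X_1e^{-2iA}).
\end{align*}
The difference of the right-hand sides is $F$.
\end{proof}

\subsection{The standard position}

Let $u=(1,0,\ldots,0)\in\C^{n-1}$. To $\xi\in D$ and
$w=(w_1,\ldots,w_{n-1})\in\C^{n-1}$ we attach the vectors
\begin{equation}\label{position}
P_1=\begin{bmatrix}1\\0\\0\end{bmatrix},\quad
P_2=\begin{bmatrix}0\\0\\1\end{bmatrix},\quad
P_3=\begin{bmatrix}-e^{-iA}\\ru\\1\end{bmatrix},\quad
P_4=\begin{bmatrix}-X_1e^{-iA}\\w\\1\end{bmatrix}.
\end{equation}
By \eqref{form}, the first three are null, and
\begin{equation}\label{fourth}
\herm{P_4,P_4}=|w|^2-\rho,\qquad
\herm{P_4,P_3}=-X_2e^{iA}+(rw_1-c).
\end{equation}
We define
$$
S(\xi)=\{w\in\C^{n-1}:\ |w|^2=\rho,\ \ rw_1=c\}.
$$

\begin{prop}\label{standard}
For $\xi\in D$ and $w\in S(\xi)$, the vectors \eqref{position} are
lifts of a quadruple $p(\xi,w)$, and $\tau[p(\xi,w)]=\xi$. Every
quadruple is congruent to one of this form.
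\end{prop}
\begin{proof}
Call the lifts of a quadruple {\sl normalized} if $\herm{P_j,P_1}=1$
for $j=2,3,4$ and $|\herm{P_3,P_2}|=1$. For normalized lifts, the
definitions of $A$, $X_1$ and $X_2$ read
\begin{equation}\label{products}
\herm{P_3,P_2}=-e^{-iA},\quad
\herm{P_4,P_2}=-X_1e^{-iA},\quad
\herm{P_4,P_3}=-X_2e^{iA}.
\end{equation}
If $w\in S(\xi)$, then by \eqref{form} and \eqref{fourth} the vectors
\eqref{position} are null, normalized, and satisfy \eqref{products}.
Their pairwise products are non-zero, so no two of them are
proportional. This proves the first assertion.

Now take any quadruple, and let $\xi=(X_1,X_2,A)$ be its invariants.
Choose lifts with $\herm{P_j,P_1}=1$ for $j=2,3,4$. Dividing $P_1$,
and multiplying the other three lifts, by a suitable positive number
makes them normalized. Choose an orthonormal basis
$E_1,\ldots,E_{n-1}$ of $\{P_1,P_2\}^\perp$ such that the orthogonal
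projection of $P_3$ to this space is $sE_1$ with $s\geq0$. In the
basis $P_1,E_1,\ldots,E_{n-1},P_2$ the form is given by
\eqref{form}, so after applying an element of ${\rm U}(n,1)$ we may
assume that this is the standard basis.

The first and last coordinates of a vector $Z$ are now
$\herm{Z,P_2}$ and $\herm{Z,P_1}$. Hence, by \eqref{products},
$P_3=(-e^{-iA},su,1)$ and $P_4=(-X_1e^{-iA},w,1)$ for some $w$. Since
$P_3$ is null, $s^2=2\cos A$. Thus $\xi\in D$ and $s=r$, and the
lifts are the vectors \eqref{position}. Finally, $P_4$ is null and
satisfies the last equation of \eqref{products}, so $w\in S(\xi)$ by
\eqref{fourth}.
\end{proof}

\section{The configuration space and its moduli space}

\subsection{The moduli space in every dimension $n\geq2$}

\begin{prop}\label{solve}
Let $\xi\in D$.
\begin{itemize}
\item[\rm(i)] $S(\xi)$ is non-empty if and only if $\xi\in\mathbb M(n)$.
\item[\rm(ii)] If $w,w'\in S(\xi)$, then $p(\xi,w)$ and $p(\xi,w')$
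are congruent.
\end{itemize}
\end{prop}
\begin{proof}
(i) We allow spheres, circles and discs of radius zero. The sphere
$|w|^2=\rho$ is non-empty exactly when $\rho\geq0$. As $w$ runs over
it, $\zeta=rw_1$ runs over the circle $|\zeta|^2=r^2\rho$ if $n=2$,
and over the disc $|\zeta|^2\leq r^2\rho$ if $n\geq3$. By Proposition
\ref{square}, $c$ lies on this circle exactly when $F=0$, and in this
disc exactly when $F\leq0$.

(ii) Suppose $w\neq w'$, and let $L=\C(w-w')$. The vectors $w$ and
$w'$ have the same length and the same component in $L^\perp$, so
their components in $L$ have the same length. Therefore some rotation
of the complex line $L$, extended by the identity on $L^\perp$, is a
unitary map $U$ with $Uw=w'$. It fixes $ru$, because
$\hherm{w-w',ru}=c-c=0$. The element $(x,z,y)\mapsto(x,Uz,y)$ of
${\rm U}(n,1)$ carries $p(\xi,w)$ to $p(\xi,w')$.
\end{proof}

Theorems A and B are the cases $n=2$ and $n\geq3$ of the following
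statement.

\begin{theorem}
For $n\geq2$, the map $\tau$ is a homeomorphism of $\mathcal M(n)$
onto $\mathbb M(n)$. Moreover, $F(\tau[p])=0$ exactly when $p$ is
contained in the boundary of a complex hyperbolic $2$-space.
\end{theorem}
\begin{proof}
By Proposition \ref{standard}, $\tau$ takes its values in $D$, and
$\tau^{-1}(\xi)$ consists of the classes $[p(\xi,w)]$ with $w\in
S(\xi)$. So by Proposition \ref{solve}, $\tau$ is a bijection onto
$\mathbb M(n)$. It is continuous, because its defining formulae are
continuous in the lifts (the argument stays in $[-\pi/2,\pi/2]$).

To see that $\tau$ is a closed map, let $K\subset\mathcal M(n)$ be
closed, and let $\xi_k\in\tau(K)$ converge to $\xi\in\mathbb M(n)$.
Choose $w^{(k)}\in S(\xi_k)$, so that $[p(\xi_k,w^{(k)})]\in K$. The
numbers $|w^{(k)}|^2=\rho(\xi_k)$ are bounded, so after passing to a
subsequence we have $w^{(k)}\to w$. Then $w\in S(\xi)$ by continuity
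of $r,\rho,c$, and $p(\xi_k,w^{(k)})\to p(\xi,w)$ by
\eqref{position}. Hence $[p(\xi,w)]\in K$ and $\xi\in\tau(K)$. Thus
$\tau$ is a homeomorphism.

Finally, for $w\in S(\xi)$, Proposition \ref{square} gives
$F=r^2(|w_1|^2-|w|^2)$. This is zero exactly when $ru$ and $w$ are
linearly dependent, that is, when the vectors \eqref{position} are
linearly dependent. By Section 1, this proves the last assertion.
\end{proof}

\subsection{Some subsets of the moduli space}

The same formulae give Proposition 3.10 and Theorem 3.2 of
\cite{CG1}.

\begin{co}
At points of $D$ with $|A|<\pi/2$, the inequality $F\leq0$ implies
$\re(X_1e^{-iA})\geq0$.
\end{co}
\begin{proof}
Here $r>0$ and $r^2\rho\geq|c|^2$.
\end{proof}

\begin{co}\label{chain}
A quadruple lies on a chain if and only if $A=\pm\pi/2$, $X_1$ is
real, and $X_1+X_2=1$.
\end{co}
\begin{proof}
The vectors \eqref{position} span a plane exactly when $r=0$ and
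$w=0$. For $w\in S(\xi)$ this means $r=\rho=c=0$, which is equivalent
to the stated conditions.
\end{proof}

\noindent{\bf Remark} \ For $n=1$ the middle coordinates are absent.
The proof of Proposition \ref{standard} then yields the conditions
$r=\rho=c=0$, and \eqref{position} defines a continuous inverse of
$\tau$. So $\mathcal M(1)$ is homeomorphic to the subset of $D$
described in Corollary \ref{chain}.

\vspace{2mm}

\noindent{\bf Remark} \ Let $n=2$ and fix $A$ with $|A|<\pi/2$. If we
put $w=c/r$ in \eqref{position}, then $(X_1,X_2)$ become affine
coordinates of the fourth point in the complex projective plane, and
$F=r^2\herm{P_4,P_4}$. So the relation $F=0$ is the equation of the
sphere $\partial\ch{2}$ in these coordinates, and the corresponding
slice of $\mathbb M(2)$ is this sphere with $p_1,p_2,p_3$ removed.

\end{document}
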